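\documentclass[11pt,reqno]{amsart}

\usepackage[text={160mm,240mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\title[The monodromy conjecture for determinantal varieties]{A Short Proof of the Monodromy Conjecture for Determinantal Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen and Zuo that determinantal varieties satisfy the monodromy conjecture. Jacobi's identity for the minors of an adjugate matrix shows that, at suitable points of the blow-up, the equation of the exceptional divisor is a $k$-th power. All the required eigenvalues therefore occur on $H^{0}$, with explicit eigenvectors. We also give short derivations of the monodromy zeta function and of the holomorphy conjecture for these varieties.
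\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The monodromy conjecture relates the arithmetic of a polynomial $f$ to the topology of its singularities. In Igusa's formulation, a pole $s_{0}$ of the $p$-adic zeta function of $f$ should give an eigenvalue $\exp(2\pi\sqrt{-1}\operatorname{Re}s_{0})$ of the monodromy of some Milnor fibre of $f$. Denef and Loeser posed the same problem for the topological and motivic zeta functions \cite{DL}. It extends to ideals once Milnor monodromy is replaced by Verdier monodromy \cite{Ver,VV}; see \cite{Veys} for a survey. The purpose of this paper is to give a short proof of the following theorem of Chen and Zuo \cite{CZ}.

\vspace{0.5em}
\noindent\textbf{Theorem A} (Theorem \ref{thmA})\textbf{.}
\textit{For all $1\le r\le m\le n$, the ideal of $r\times r$ minors of a generic $m\times n$ matrix satisfies the motivic and topological monodromy conjectures, both globally and locally at every point.}
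\vspace{0.5em}

We write $I_{r}$ for this ideal, $Z_{r}\subset X=\C^{mn}$ for the subscheme it defines, $h:\hat X\to X$ for its blow-up and $E=h^{-1}(Z_{r})$ for the exceptional divisor. The classical log resolution of $I_{r}$ \cite{Vai,Joh} confines the poles to the numbers
\[
-\frac{(m+1-i)(n+1-i)}{r+1-i},\qquad 1\le i\le r,
\]
so the difficulty lies in producing eigenvalues.

Docampo \cite{Doc} computed the motivic and topological zeta functions for square matrices. For maximal minors, L\H{o}rincz, Raicu, Walther and Weyman \cite{LRWW} proved the strong form of the conjecture by finding the Bernstein--Sato polynomial. Chen and Zuo obtained Theorem A by computing the monodromy zeta function at every point of $E$. They pass from an A'Campo formula to contact loci, classify orbits of jets, and compute the classes of these orbits and of their images in the Grothendieck ring. Pfaffian ideals are treated in \cite{CSXZ}, and symmetric matrices in \cite{Doan,LZ}. Further work of Chen and Zuo, on Bernstein--Sato roots and the strong form, is mentioned in \cite{Tan}; we have not seen it, and we do not consider the strong form here.

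We replace the computation of the monodromy zeta function by the following statement.

\vspace{0.5em}
\noindent\textbf{Theorem B} (Theorem \ref{thmB})\textbf{.}
\textit{Let $1\le k\le r<m$. Above every matrix of rank $r-k$ there is a point $e\in E$ at which a local equation of $E$ is the $k$-th power of a holomorphic function. Every $k$-th root of unity is a monodromy eigenvalue at $e$.}
\vspace{0.5em}

The case $k=r$ shows the idea. Let $B$ be a square submatrix of size $r+1$. The entries of its adjugate are $r\times r$ minors up to sign, and $\det(\adj B)=(\det B)^{r}$. On the chart of $\hat X$ where such an entry $g$ defines $E$, this reads
\[
g\cdot\det\Bigl(\frac{\adj B}{g}\Bigr)=\Bigl(\frac{\det B}{g}\Bigr)^{r}.
\]
At a point of $E$ where $(\adj B)/g$ is invertible, $g$ is thus an $r$-th power. Its Milnor fibre splits into $r$ pieces, which the monodromy permutes cyclically.

The resulting proof of Theorem A needs no orbits of jets, no A'Campo formula and no computation of Euler characteristics. It quotes two general results, both of which also underlie \cite{CZ}: the formula for the zeta function in terms of a resolution, and the description of Verdier monodromy on the blow-up. Jacobi's identity and the splitting of the Milnor fibre of a power are classical. The points we use are among those considered in \cite{CZ}. A related idea appears in the proof of \cite[Theorem 4.1]{VV}, where eigenvalues in dimension two are obtained from curves that are not contracted on the blow-up. Our contribution is the observation that Jacobi's identity supplies a root of $g$, and with it all the eigenvalues.

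For completeness we also reprove the other two theorems of \cite{CZ}. They play no part in the proof of Theorem A.

\vspace{0.5em}
\noindent\textbf{Theorem C} (Theorems \ref{thmC1} and \ref{thmC2})\textbf{.}
\textit{The monodromy zeta function of $I_{r}$ at a point of $E$ above a matrix of rank $r-k$ is either $1$ or $1-t^{k}$. Moreover, $I_{r}$ satisfies the holomorphy conjecture.}
\vspace{0.5em}

Section \ref{sec2} states the conjecture and the two quoted results. Section \ref{sec3} recalls the resolution and Jacobi's identity, with proofs. Theorems A and B are proved in Section \ref{sec4}, and Theorem C in Section \ref{sec5}.

\section{The monodromy conjecture for ideals}\label{sec2}

In this section $X$ is a complex affine space and $I$ is a non-zero proper ideal of its coordinate ring.

\subsection{Motivic and topological zeta functions}

Let $\LL$ be the class of the affine line in the Grothendieck ring of complex varieties, and let $\mathfrak X_{p}$ be the variety of $p$-jets of $X$ along which $I$ has order exactly $p$. The motivic zeta function of $I$ is the power series in $\LL^{-s}$
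\[
Z^{\mathrm{mot}}_{I}(s)=\sum_{p\ge0}[\mathfrak X_{p}]\,\LL^{-p\dim X-ps}.
\]
Let $\mu:Y\to X$ be a log resolution of $I$. Write $\sum_{i\in S}N_{i}E_{i}$ for the divisor of $I\mathcal O_{Y}$ and $K_{Y/X}=\sum_{i\in S}(\nu_{i}-1)E_{i}$. For $J\subset S$ put $\mathring E_{J}=\bigcap_{i\in J}E_{i}\setminus\bigcup_{i\notin J}E_{i}$.

\begin{theorem}[\cite{DL}; see \cite{VZ} for ideals]\label{DLformula}
We have
\[
Z^{\mathrm{mot}}_{I}(s)=\sum_{J\subset S}[\mathring E_{J}]\prod_{i\in J}\frac{\LL-1}{\LL^{N_{i}s+\nu_{i}}-1}.
\]
\end{theorem}

The topological zeta function is the specialization
\begin{equation}\label{top}
Z^{\mathrm{top}}_{I}(s)=\sum_{J\subset S}\chi(\mathring E_{J})\prod_{i\in J}\frac{1}{N_{i}s+\nu_{i}}.
\end{equation}
The local zeta functions at $x\in X$ are given by the same formulas with $\mathring E_{J}\cap\mu^{-1}(x)$ in place of $\mathring E_{J}$. Thus every pole is one of the \emph{candidate poles} $-\nu_{i}/N_{i}$, and in the local case only indices with $x\in\mu(E_{i})$ occur. We will treat all candidate poles, so the precise definition of a pole over the Grothendieck ring does not matter.

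\subsection{Verdier monodromy}

Let $h:\hat X\to X$ be the blow-up of $I$. Its exceptional divisor $E=h^{-1}(V(I))$, taken with its scheme structure, is the projectivized normal cone of $V(I)$. Verdier's specialization of the constant sheaf $\C_{X}$ is a constructible complex on the normal cone, equipped with a monodromy automorphism \cite{Ver}. The \emph{monodromy eigenvalues of $I$ at $e\in E$} are the eigenvalues of this automorphism on the cohomology of the stalk at a non-zero vector of the line $e$.

\begin{conjecture}[Monodromy conjecture, \cite{DL,VV}]\label{mc}
If $s_{0}$ is a pole of $Z^{\mathrm{mot}}_{I}$ or $Z^{\mathrm{top}}_{I}$, then $\exp(2\pi\sqrt{-1}s_{0})$ is a monodromy eigenvalue of $I$ at some $e\in E$. For a pole of a local zeta function at $x$, the same holds with $h(e)$ arbitrarily close to $x$.
\end{conjecture}

These eigenvalues can be read off on $\hat X$. The next statement follows from Verdier's properties (SP2) and (SP6), as explained in the proof of \cite[Theorem 3.2]{VV}. It does not require $\hat X$ to be smooth.

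\begin{proposition}[\cite{Ver,VV}]\label{verdier}
Let $g$ generate $I\mathcal O_{\hat X}$ near $e\in E$. The stalk above is isomorphic to the stalk at $e$ of the nearby cycle complex $\psi_{g}\C_{\hat X}$, and Verdier's monodromy corresponds to the inverse of the monodromy of $\psi_{g}$.
\end{proposition}

We only need degree zero. For a small neighbourhood $W$ of $e$ in the classical topology of $\hat X$, put
\[
\widetilde W=\{(y,z)\in W\times\C\mid g(y)=\exp z\}.
\]
By the definition of nearby cycles \cite[Section 4.2]{Dim},
\begin{equation}\label{H0}
\mathcal H^{0}(\psi_{g}\C_{\hat X})_{e}=\varinjlim_{W}\,\{\text{locally constant functions }\widetilde W\to\C\},
\end{equation}
and the monodromy is induced by $z\mapsto z+2\pi\sqrt{-1}$.

\begin{lemma}\label{power}
Suppose that $g=w^{k}$ near $e$, where $w$ is holomorphic and $k\ge1$. Then every $k$-th root of unity is a monodromy eigenvalue of $I$ at $e$. In particular, $1$ is an eigenvalue at every point of $E$.
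\end{lemma}

\begin{proof}
The continuous function $\theta(y,z)=w(y)\exp(-z/k)$ on $\widetilde W$ satisfies $\theta^{k}=1$, so it is locally constant and nowhere zero. Since $E$ is nowhere dense in $\hat X$, no $\widetilde W$ is empty. Hence each power $\theta^{j}$ is a non-zero element of \eqref{H0}, and the monodromy multiplies it by $\exp(-2\pi\sqrt{-1}j/k)$. Now apply Proposition \ref{verdier}.
\end{proof}

\section{Two facts about determinantal varieties}\label{sec3}

From now on $1\le r\le m\le n$, $X$ is the space of $m\times n$ matrices and $A=(x_{pq})$ is the generic matrix. For any matrix $M$, let $I_{j}(M)$ be the ideal of its $j\times j$ minors, with $I_{0}(M)=(1)$. Thus $I_{j}=I_{j}(A)$ defines the locus $Z_{j}$ of matrices of rank less than $j$. We write $\one_{j}$ for the identity matrix of size $j$. Both facts below are well known.

\begin{proposition}[\cite{Vai,Joh}]\label{resolution}
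Blowing up $Z_{1}$ and then the successive strict transforms of $Z_{2},\dots,Z_{r}$ gives a log resolution $\mu:Y\to X$ of $I_{r}$. The divisor $E_{i}$ coming from the $i$-th blow-up satisfies $\mu(E_{i})=Z_{i}$ and
\[
N_{i}=r+1-i,\qquad \nu_{i}=(m+1-i)(n+1-i).
\]
\end{proposition}

\begin{proof}
Up to a permutation of rows and columns, each of the $mn$ standard charts of the blow-up of $Z_{1}=\{0\}$ is given by
\begin{equation}\label{chart}
A=\tau\begin{pmatrix}1&b\\ a&ab+A'\end{pmatrix}.
\end{equation}
The coordinates are $\tau$ and the entries of a column $a$, a row $b$ and an $(m-1)\times(n-1)$ matrix $A'$. The Jacobian is $\pm\tau^{mn-1}$, and row and column operations give $I_{j}(A)=\tau^{j}I_{j-1}(A')$ for $j\ge1$. So $(N_{1},\nu_{1})=(r,mn)$. Over this chart the remaining blow-ups are those for $I_{r-1}(A')$, multiplied by the affine space with coordinates $\tau,a,b$. The result follows by induction on $r$, starting from the trivial case $r=0$.
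\end{proof}

\begin{lemma}[Jacobi's identity]\label{jacobi}
Let $B$ be a generic square matrix of size $r+1$ and let $1\le k\le r$. Let $C$ be the upper left square block of $\adj B$ of size $k+1$, and $D$ the lower right square block of $B$ of size $r-k$, with $\det D=1$ if $k=r$. Then
\[
\det C=(\det B)^{k}\det D.
\]
\end{lemma}

\begin{proof}
Let $C'$ be the block of $\adj B$ below $C$. Since $B\adj B=(\det B)\one_{r+1}$, we have
\[
B\begin{pmatrix}C&0\\ C'&\one_{r-k}\end{pmatrix}=\begin{pmatrix}(\det B)\one_{k+1}&*\\ 0&D\end{pmatrix}.
\]
Take determinants and cancel $\det B$.
\end{proof}

\section{Proofs of Theorem A and Theorem B}\label{sec4}

Let $h:\hat X\to X$ be the blow-up of $I_{r}$, with exceptional divisor $E$. Each $r\times r$ minor $g$ gives an affine chart
\[
U_{g}=\operatorname{Spec}\C[x_{pq}][\,f/g\mid f\in I_{r}\,]\subset\hat X,
\]
on which $g$ generates $I_{r}\mathcal O_{\hat X}$.

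\begin{theorem}\label{thmB}
Let $1\le k\le r<m$. Above every matrix of rank $r-k$ there is a point $e\in E$ at which a local equation of $E$ is the $k$-th power of a holomorphic function. Every $k$-th root of unity is a monodromy eigenvalue of $I_{r}$ at $e$.
\end{theorem}

\begin{proof}
The group $\mathrm{GL}_{m}\times\mathrm{GL}_{n}$ preserves $I_{r}$ and is transitive on matrices of a given rank, so it suffices to treat one matrix of rank $r-k$. As $r<m\le n$, the matrix $A$ has an upper left square block $B$ of size $r+1$. Define $C$ and $D$ as in Lemma \ref{jacobi}, and let $g$ be the $r\times r$ minor $C_{11}$. The entries of $C$ lie in $I_{r}$, and so does $\det B$ by Laplace expansion. Hence $u=\det(C/g)$ and $(\det B)/g$ are regular on $U_{g}$.

\vspace{0.5em}
\noindent\textbf{Step 1: Choice of the point.}
Let $\gamma(t)\in X$ be the matrix with
\[
B=\diag(t\one_{k+1},\one_{r-k})
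\]
and all other entries zero. Along $\gamma$ we have
\[
C=t^{k}\one_{k+1},\qquad g=t^{k},\qquad \det D=1,
\]
and every $r\times r$ minor equals $0$, $t^{k}$ or $t^{k+1}$. So all the ratios $f/g$ with $f\in I_{r}$ are polynomials in $t$, and $\gamma$ lifts to a morphism $\C\to U_{g}$. Let $e$ be its value at $t=0$. Then $h(e)=\gamma(0)$ has rank $r-k$, so $e\in E$. Both $u$ and $\det D$ equal $1$ along the lifted curve, hence at $e$.

\vspace{0.5em}
\noindent\textbf{Step 2: Extraction of the root.}
Dividing Jacobi's identity by $g^{k}$ gives
\[
g\,u=\Bigl(\frac{\det B}{g}\Bigr)^{k}\det D\qquad\text{on }U_{g}.
\]
The function $(\det D)/u$ equals $1$ at $e$, so it has a holomorphic $k$-th root $v$ near $e$. Then $g=w^{k}$ with $w=v\cdot(\det B)/g$, and Lemma \ref{power} gives the eigenvalues.
\end{proof}

\begin{theorem}\label{thmA}
Conjecture \ref{mc} holds for $I_{r}$, in both its global and its local form, for all $1\le r\le m\le n$.
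\end{theorem}

\begin{proof}
We use the resolution of Proposition \ref{resolution}. Fix $1\le i\le r$. We claim that $\exp(-2\pi\sqrt{-1}\nu_{i}/N_{i})$ is an eigenvalue at some point above every matrix of rank $i-1=r-N_{i}$. If $r<m$, this is Theorem \ref{thmB} with $k=N_{i}$. If $r=m$, then $\nu_{i}/N_{i}=n+1-i$ is an integer, and $1$ is an eigenvalue at every point of $E$ by Lemma \ref{power}.

Since every pole is a candidate pole, the claim gives the global form. If $-\nu_{i}/N_{i}$ is a candidate pole at $x$, then $x\in\mu(E_{i})=Z_{i}$, so $x$ is a limit of matrices of rank $i-1$. This gives the local form.
\end{proof}

\begin{example}
Let $m=n=3$ and $r=2$. The candidate poles are $-4$ and $-9/2$, so the only non-trivial eigenvalue needed is $-1$. Here $g=x_{22}x_{33}-x_{23}x_{32}$, and $e$ is the limit in $\hat X$ of $t\one_{3}$ as $t\to0$. Near $e$ we have $g=w^{2}$ with $w(t\one_{3})=t$. The Milnor fibre $\{g=\varepsilon^{2}\}$ is the disjoint union of $\{w=\varepsilon\}$ and $\{w=-\varepsilon\}$. These pieces contain $\varepsilon\one_{3}$ and $-\varepsilon\one_{3}$ respectively, and the monodromy exchanges them.
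\end{example}

\begin{remark}
When $m=n$ the matrices $\gamma(t)$ are symmetric. The proof of Theorem \ref{thmB} therefore also works on the space of symmetric $n\times n$ matrices, with $\mathrm{GL}_{n}$ acting by congruence. There too the ideal of $r\times r$ minors has a log resolution with divisors $E_{1},\dots,E_{r}$, where $E_{i}$ lies over the matrices of rank less than $i$ and $N_{i}=r+1-i$ \cite[Section 3]{Doan}. So this ideal satisfies Conjecture \ref{mc} whenever $r<n$. For the hypersurface case $r=n$, see \cite{Doan,LZ}.
\end{remark}

\section{The monodromy zeta function and the holomorphy conjecture}\label{sec5}

We keep the resolution $\mu$ of Proposition \ref{resolution} and factor it as $\mu=h\circ\phi$. The monodromy zeta function at $e\in E$ is $Z^{\mathrm{mon}}_{e}(t)=\prod_{j}\det(1-tT^{j}_{e})^{(-1)^{j}}$, where $T^{j}_{e}$ is Verdier's monodromy on the stalk cohomology of degree $j$. The A'Campo formula of \cite[Theorem 3.2]{VV} states that
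\begin{equation}\label{acampo}
Z^{\mathrm{mon}}_{e}(t)=\prod_{i=1}^{r}(1-t^{N_{i}})^{\chi(\mathring E_{i}\cap\phi^{-1}(e))}.
\end{equation}

Suppose that $x=h(e)$ has rank $r-k$. By the group action we may assume $x=\diag(\one_{r-k},0)$. Near $x$ write
\[
A=\begin{pmatrix}P&Q\\ R&RP^{-1}Q+M\end{pmatrix},
\]
with $P$ invertible of size $r-k$. The entries of $P,Q,R,M$ are coordinates, and $I_{r-k+j}(A)=I_{j}(M)$ for $j\ge0$. Up to a smooth factor, $h$ and $\mu$ are therefore the blow-up and the resolution of $I_{k}(M)$. In particular, $h^{-1}(x)$ is the closure in projective space of the set of points $[\wedge^{k}M]$ with $\rank M\ge k$.

\begin{theorem}[\cite{CZ}]\label{thmC1}
If $k=1$, or if $e=[\wedge^{k}M]$ with $\rank M>k$, then $Z^{\mathrm{mon}}_{e}(t)=1-t^{k}$. Otherwise $Z^{\mathrm{mon}}_{e}(t)=1$.
\end{theorem}

\begin{proof}
Put $i=r+1-k$. Near $x$ the first centre is $\{M=0\}$, so $\mu^{-1}(x)\subset E_{i}$, and only the $i$-th factor of \eqref{acampo} can differ from $1$. By \eqref{chart}, the set $\mathring E_{i}\cap\mu^{-1}(x)$ is $\{[M]\mid\rank M\ge k\}$, and $\phi$ sends $[M]$ to $[\wedge^{k}M]$. It remains to find the non-empty fibres of this map.

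The point $[\wedge^{k}M]$ determines $\ker M=\{\xi\mid(\wedge^{k}M)(\xi\wedge\cdot)=0\}$ and, by transposition, the image $V$ of $M$. So the fibre through $[M]$ consists of the points $[GM]$, where $G\in\mathrm{GL}(V)$ and $\wedge^{k}G$ is scalar. If $\dim V=k$, the fibre is $\mathrm{PGL}_{k}$, whose Euler characteristic is $1$ for $k=1$ and $0$ otherwise. If $\dim V>k$, every line in $V$ is an intersection of $k$-dimensional subspaces. As $G$ preserves all such subspaces, it is scalar, and the fibre is a point. Finally, for $k=1$ no fibre is empty.
\end{proof}

For $d\ge1$, the twisted topological zeta function $Z^{\mathrm{top},(d)}_{I}(s)$ is the part of the sum \eqref{top} over those $J$ for which $d$ divides $N_{i}$ for all $i\in J$. The holomorphy conjecture predicts that it has no poles unless $d$ divides the order of a monodromy eigenvalue of $I$; see \cite{LV}. We count torus fixed points, a standard device that is applied to quadrics in \cite{LZ}. Another short computation for $d=1$ is given in \cite{Doan}.

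\begin{theorem}[\cite{Doc,CZ}]\label{thmC2}
We have
\[
Z^{\mathrm{top},(1)}_{I_{r}}(s)=\prod_{i=1}^{r}\frac{\nu_{i}}{N_{i}s+\nu_{i}},\qquad Z^{\mathrm{top},(d)}_{I_{r}}(s)=0\quad\text{for }d\ge2.
\]
In particular, $I_{r}$ satisfies the holomorphy conjecture.
\end{theorem}

\begin{proof}
The torus that scales the rows and columns of $A$ acts on $Y$ and preserves each $E_{i}$. It scales every coordinate of the chart \eqref{chart} by a non-trivial character, so the origin is the only fixed point of the chart. The $mn$ charts have distinct origins, all lying on the first exceptional divisor. On $A'$ the torus acts through all row and column scalings. By induction on $r$, there are thus exactly $\nu_{1}\cdots\nu_{r}$ fixed points in $Y$, and each lies on all the $E_{i}$.

A complex variety with a torus action has the same Euler characteristic as its fixed locus. Hence $\chi(\mathring E_{J})$ equals $\nu_{1}\cdots\nu_{r}$ for $J=\{1,\dots,r\}$ and vanishes for every other $J$. Since $N_{r}=1$, both formulas follow. For $d=1$ the holomorphy conjecture imposes no condition, because $1$ is an eigenvalue.
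\end{proof}

\end{document}
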